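# Optimal bounds on the $\gamma^*\gamma^*$ total cross section and on factorization breaking in multi-component models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive inequalities valid for all parameter values of a wide class of dipole and vector-meson models. The $\gamma^*\gamma^*$ cross section is bounded by an integral of the $\gamma^*p$ cross section, with a weight fixed by $e^+e^-$ annihilation. The two factorization-breaking functions of Szczurek and Pietrycki are bounded in closed form, and we show when these bounds are optimal. We also give an extrapolation to real photons which does not assume factorization and converges with a known error.

## 1. Introduction

Dipole and vector-dominance models describe $\gamma^*p$ and $\gamma^*\gamma^*$ scattering with the same hadronic components of the photon. To pass from the first process to the second one needs the cross section of two such components, which is not known. The saturation model [1] has been extended with several prescriptions [2,3]. A recent comparison finds that two of them differ by 40–50% for real photons at $W=100$–$200$ GeV [4]. Resummed perturbative calculations [5] require both virtualities to be large.

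Szczurek and Pietrycki [6,7] combined dipoles with vector mesons. With parameters taken from $\gamma^*p$ scattering their $\gamma\gamma$ cross section was too large by a factor of two or more, and they restored agreement by a joint fit with two new form factors. They also introduced two measures of factorization breaking and computed them for the fitted parameters. Related numerical studies are Refs. [8,9].

Here we determine what such models allow when the elementary cross sections are left free. The closest earlier results are Gribov factorization, which relates $\gamma^*\gamma^*$ to $\gamma^*p$ for a single Regge pole [10], Gribov's bound on $\gamma^*p$ scattering in terms of the $e^+e^-$ ratio $R$ [11], and the positivity bounds on ratios of proton structure functions of Ref. [12]. We borrow the use of $R$ from [11] and the positivity viewpoint from [12]. To our knowledge the two-photon inequalities below are new.

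## 2. Formulation of the model

We consider transverse photons at a fixed energy $W$. A component $i$ is a vector meson $V$ or a dipole of flavour $f$, momentum fraction $z$ and size $\rho$. The sum over $i$ includes $\int dz\,d^2\rho$. The cross sections are

$$
\sigma_{\gamma^*p}(Q^2)=\sum_i p_i(Q^2)\,\sigma_i,\qquad
\sigma(Q_1^2,Q_2^2)=\sum_{i,j}p_i(Q_1^2)\,p_j(Q_2^2)\,\sigma_{ij},\tag{1}
$$

with $\sigma_{ij}=\sigma_{ji}\ge0$ and

$$
p_V=c_V\Big(\frac{m_V^2}{m_V^2+Q^2}\Big)^2e^{-Q^2/2\Lambda_E^2},\qquad
p_{f,z,\rho}=\frac{3\alpha e_f^2}{2\pi^2}\big[Z\epsilon^2K_1^2(\epsilon\rho)+m_f^2K_0^2(\epsilon\rho)\big]e^{-\rho/\rho_0}.\tag{2}
$$

Here $Z=z^2+(1-z)^2\ge\frac12$, $\epsilon^2=z(1-z)(Q^2+M^2)$ and $M^2=m_f^2/z(1-z)$. If $m_0>0$ is the lightest quark mass, then $M\ge\mu\equiv2m_0$. The parameters $\Lambda_E$ and $\rho_0$ of Ref. [6] may be infinite.

Equation (1) contains the dipole-dipole, single-resolved and double-resolved terms. At first we omit the direct term and let $\sigma_i$, $\sigma_{ij}$ be independent of the virtualities. The end of Section 3 removes both restrictions for the model of Refs. [6,7].

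We use two properties, one at a time.

**(I)** There is a constant $\kappa$ such that $\sigma_{ij}\le\kappa\min(\sigma_i,\sigma_j)$.

**(II)** One can write $\sigma_{ij}=\int d\nu(\omega)\,u_\omega(i)\,\tilde u_\omega(j)$ with $\nu,u,\tilde u\ge0$. For dipoles, $u/\rho^2$ and $\tilde u/\rho^2$ are non-increasing in $\rho$.

Property (I) says that no component of the photon is a more absorbing target than $\kappa$ times the proton. Property (II) is colour transparency for two projectiles.

Both hold for the dipole-dipole cross section of Refs. [2,6],

$$
\sigma_{dd}=\sigma_0'\,(1-e^{-\chi}),\qquad \chi=\frac{\rho_{\rm eff}^2}{4R_0^2},\qquad \rho_{\rm eff}^2=\frac{\rho_1^2\rho_2^2}{\rho_1^2+\rho_2^2}.\tag{3}
$$

Since $\rho_{\rm eff}\le\min(\rho_1,\rho_2)$, (I) holds with $\kappa=\sigma_0'/\sigma_0$, where $\sigma_0$ normalizes the dipole-proton cross section. In Ref. [2] this ratio is $2/3$.

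To check (II), put $y_k=1/\rho_k^2$ and $\mathcal D\sigma=\partial_{y_1}\partial_{y_2}(y_1y_2\sigma)$. As $y_1y_2\sigma_{dd}$ vanishes on both axes,

$$
\sigma_{dd}=\int_0^\infty\!dy_1dy_2\;\mathcal D\sigma_{dd}\;\;\rho_1^2\,\theta(1-y_1\rho_1^2)\;\rho_2^2\,\theta(1-y_2\rho_2^2).\tag{4}
$$

It therefore suffices that $\mathcal D\sigma_{dd}\ge0$. Differentiation gives

$$
\mathcal D\sigma_{dd}=\sigma_0'H,\qquad H=e^{-\chi}\big[e^\chi-1-\chi+\mathcal D\chi-y_1y_2\,\partial_{y_1}\chi\,\partial_{y_2}\chi\big].\tag{5}
$$

By homogeneity $y_1\partial_{y_1}\chi+y_2\partial_{y_2}\chi=-\chi$, so the last product is at most $\chi^2/4$. Hence $H\ge0$ whenever $\mathcal D\chi\ge0$. For the choice (3), $\mathcal D\chi=2r\chi$ with $r=y_1y_2/(y_1+y_2)^2\le\frac14$.

The other two prescriptions of Ref. [2] also have (II). For $\rho_{\rm eff}^2=\rho_<^2$ one finds $\mathcal D\rho_{\rm eff}^2=\delta(y_1-y_2)$. For $\rho_{\rm eff}^2=\rho_<^2[1+\ln(\rho_>/\rho_<)]$ one finds $\mathcal D\rho_{\rm eff}^2=1/(2\max y_k)$. The latter is the two-gluon kernel. Its leading-order BFKL evolution is a positive superposition of rescalings of $\rho_1$ [13], and so has (II) as well.

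The single-resolved cross section of Ref. [6] is bounded and proportional to the dipole-proton one, $1-e^{-\rho^2/4R_0^2}$. It thus has (II), and it has (I) with $\kappa$ fixed by normalization constants. The same is trivially true of the double-resolved term. The prescription $\sigma_{dd}=2\pi\rho_>^2N(\rho_<)$ with $\rho_>\le\rho_{\max}$ [3] has (I) with $\kappa=2\pi\rho_{\max}^2/\sigma_0$, but it does not have (II).

## 3. Results

### The $\gamma^*\gamma^*$ cross section from $\gamma^*p$

Each $p_i$ decreases to zero as $Q^2$ grows. Define

$$
D(Q^2)=-\sum_i\frac{dp_i}{dQ^2}.
$$

In the usual spectral representation [11], states of mass squared $s$ have probability $(\alpha/3\pi)R(s)\,s\,ds/(s+Q^2)^2$. A model which counts each hadronic state once therefore has

$$
D(Q^2)=\frac{2\alpha}{3\pi}\int ds\,\frac{s\,R(s)}{(s+Q^2)^3}.\tag{6}
$$

For other models $D$ follows from Eq. (2).

*Every model with property (I) satisfies, for $Q_1^2\ge Q_2^2$,*

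$$
\boxed{\;\sigma(Q_1^2,Q_2^2)\le\kappa\,\sigma_{\gamma^*p}(Q_1^2)\int_{Q_2^2}^{Q_1^2}\!dk^2\,D(k^2)+2\kappa\int_{Q_1^2}^\infty\!dk^2\,D(k^2)\,\sigma_{\gamma^*p}(k^2).\;}\tag{7}
$$

To prove this, raise the smaller virtuality to $Q_1^2$ and then raise both together:

$$
p_i(Q_1^2)p_j(Q_2^2)=p_i(Q_1^2)\int_{Q_2^2}^{Q_1^2}\!dk^2\,|p_j'|+\int_{Q_1^2}^\infty\!dk^2\,\big(p_i|p_j'|+|p_i'|p_j\big).
$$

Multiply by $\sigma_{ij}$. Use $\sigma_{ij}\le\kappa\sigma_i$ in the terms containing $p_j'$, and $\sigma_{ij}\le\kappa\sigma_j$ in the term containing $p_i'$. All terms are non-negative, so the sums can be taken under the integrals. This gives Eq. (7).

The proof used only the monotonicity of the $p_i$, and on that information the bound is optimal. Take any $D>0$ and any $\sigma_{\gamma^*p}$ decreasing to zero for which $\sigma_\ell=-\sigma_{\gamma^*p}'(\ell)/D(\ell)$ is non-increasing. Label the components by $\ell>0$ and set

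$$
p_\ell(Q^2)=D(\ell)\,\theta(\ell-Q^2),\qquad \sigma_{\ell\ell'}=\kappa\,\sigma_{\max(\ell,\ell')}.
$$

This model has (I) and reproduces both input functions. Its regions $\ell'<Q_1^2$ and $\ell'>Q_1^2$ give exactly the two terms of Eq. (7), at all virtualities at once.

Suppose in addition that $\sigma_{ij}\ge\sigma_i\sigma_j/\sigma_{pp}$, which is compatible with (I) when $\sigma_i\le\kappa\sigma_{pp}$. The Gribov value $\sigma_{\gamma^*p}(Q_1^2)\sigma_{\gamma^*p}(Q_2^2)/\sigma_{pp}$ is then a lower bound. Mixtures of the two extreme choices of $\sigma_{\ell\ell'}$ fill the whole interval up to Eq. (7).

For a rough illustration, extend the low-$Q^2$ form $\sigma_{\gamma^*p}=\sigma_{\gamma p}M_0^2/(M_0^2+Q^2)$ [14] to all $Q^2$. Equations (6) and (7) give

$$
\sigma(0,0)\le2\kappa\,\sigma_{\gamma p}\,\frac{\alpha}{3\pi}\int\frac{ds}{s}\,R(s)\,g\Big(\frac{s}{M_0^2}\Big),\qquad
g(\xi)=\int_0^\infty\frac{2\,dt}{(1+t)^3(1+\xi t)}.
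$$

A narrow meson contributes $(3\Gamma_{ee}/\alpha m_V)\,g(m_V^2/M_0^2)$ to the factor multiplying $2\kappa\sigma_{\gamma p}$. For a flat continuum one uses $\int_\xi^\infty g\,d\xi'/\xi'=[(2\xi-1)\ln\xi-\xi+1]/(\xi-1)^2$.

Take $M_0^2=0.6$ GeV$^2$. In units of $10^{-3}$, the $\rho$ and $\omega$ give 2.7 and the $\phi$ gives 0.3. A continuum $R=2$ above 1.5 GeV$^2$ gives 1.5, and a further $4/3$ above 9 GeV$^2$ gives 0.3. At $W=100$ GeV, $\sigma_{\gamma p}=0.145$ mb and $\sigma_{pp}=46.5$ mb [15]. With $\kappa=2/3$ the interval is about 0.45–0.93 $\mu$b, with no two-photon input. The OPAL data [16] lie near its lower end.

### Form factors of the components

We now turn to property (II). Let $q=Q^2/\mu^2$, let $m_V$ be the lightest meson mass, and define

$$
\phi_d(Q^2)=\frac12\Big[\frac1{1+q}+\frac1{(1+q)^2}\Big],\qquad
\phi_V(Q^2)=\frac{e^{-Q^2/2\Lambda_E^2}}{(1+Q^2/m_V^2)^2}.\tag{8}
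$$

These are the Laplace transforms of the probability measures

$$
d\pi_d=\tfrac12\mu^2(1+\mu^2\tau)e^{-\mu^2\tau}d\tau,\qquad
d\pi_V=m_V^4(\tau-\tau_0)e^{-m_V^2(\tau-\tau_0)}\theta(\tau-\tau_0)\,d\tau,
$$

where $\tau_0=1/2\Lambda_E^2$. Absorbing the labels $V,f,z$ into $\omega$, property (II) gives

$$
\sigma(Q_1^2,Q_2^2)=\int d\nu(\omega)\,F_\omega(Q_1^2)\,\tilde F_\omega(Q_2^2).\tag{9}
$$

*Each factor in Eq. (9) has the form*

$$
F(Q^2)=\int d\pi_c(\tau)\,h(\tau)\,e^{-\tau Q^2},\qquad c=d\text{ or }V,\tag{10}
$$

*with $h\ge0$ non-increasing.*

For a meson $V'$ this holds with $h\propto e^{-\tau(m_{V'}^2-m_V^2)}$.

For a dipole write $u\,e^{-\rho/\rho_0}=\rho^2n(\rho^2)$, where $n$ is non-increasing, and use

$$
K_0(\epsilon\rho)=\int_0^\infty\frac{dt}{2t}\,e^{-t\epsilon^2-\rho^2/4t},\qquad
\epsilon K_1(\epsilon\rho)=\int_0^\infty\frac{\rho\,dt}{4t^2}\,e^{-t\epsilon^2-\rho^2/4t}.
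$$

In each square put $t_1=\beta t$, $t_2=(1-\beta)t$ and $\rho^2=4t\beta(1-\beta)v$. The integral over $\rho$ becomes

$$
F\propto\int_0^\infty dt\,e^{-t\epsilon^2}\big[2Z\,n_2(t)+m_f^2t\,n_1(t)\big],
$$

$$
n_k(t)=\int_0^1d\beta\,\beta(1-\beta)\int_0^\infty dv\,\frac{v^ke^{-v}}{k!}\;n\big(4t\beta(1-\beta)v\big).
$$

Both $n_k$ are non-increasing, and rescaling $v$ shows that $tn_1'=2(n_2-n_1)$. The bracket equals $(2Z+m_f^2t)\,h_0$, where $h_0=(1-\zeta)n_2+\zeta n_1$ and $\zeta=m_f^2t/(2Z+m_f^2t)$. Since $t\zeta'=\zeta(1-\zeta)$,

$$
h_0'=(1-\zeta)\,n_2'+\tfrac12\zeta(1+\zeta)\,n_1'\le0 .
$$

With $\tau=z(1-z)t$, the weight of $e^{-\tau Q^2}$ is proportional to $(2Z+M^2\tau)e^{-M^2\tau}h_0$. Because $2Z\ge1$ and $M\ge\mu$,

$$
\frac{d}{d\tau}\ln\big[(2Z+M^2\tau)e^{-M^2\tau}\big]\le-\frac{M^4\tau}{1+M^2\tau}\le-\frac{\mu^4\tau}{1+\mu^2\tau}.
$$

The last expression is the logarithmic derivative of the density of $\pi_d$. The ratio of the weight to that density is therefore non-increasing, which proves Eq. (10).

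By Chebyshev's integral inequality, a non-increasing weight $h$ can only raise the mean of a decreasing function. Apply this to $e^{-\tau(Q^2-Q'^2)}$ with the measure $e^{-\tau Q'^2}d\pi_c$. For $Q^2\ge Q'^2$ it gives

$$
a(Q^2,Q'^2)\le\frac{F(Q^2)}{F(Q'^2)}\le1,\qquad a(Q^2,Q'^2)\equiv\min_{c=d,V}\frac{\phi_c(Q^2)}{\phi_c(Q'^2)}.\tag{11}
$$

Both ends can be approached. The upper end is reached by $u=\rho^2\theta(\rho_*-\rho)$ as $\rho_*\to0$. The lower end is reached by the lightest meson, or by the lightest quark with $z\to\frac12$ and $\rho_*,\rho_0\to\infty$.

### Factorization breaking

The functions of Refs. [6,7] are

$$
f^{(1)}=\frac{\sigma(Q_1^2,0)\,\sigma(0,Q_2^2)}{\sigma(Q_1^2,Q_2^2)\,\sigma(0,0)},\qquad
f^{(2)}=\frac{\sigma(Q_1^2,Q_1^2)\,\sigma(Q_2^2,Q_2^2)}{\sigma(Q_1^2,Q_2^2)\,\sigma(Q_2^2,Q_1^2)}.
$$

Define

$$
B(a_1,a_2)=\Big(\frac{1+\sqrt{a_1a_2}}{\sqrt{a_1}+\sqrt{a_2}}\Big)^2=1+\frac{(1-a_1)(1-a_2)}{(\sqrt{a_1}+\sqrt{a_2})^2}.
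$$

*Every model with property (II) satisfies*

$$
\boxed{\;\frac1{B(a_1,a_2)}\le f^{(1)}\le B(a_1,a_2),\qquad \frac{4a}{(1+a)^2}\le f^{(2)}\le\frac{(1+a)^2}{4a},\;}\tag{12}
$$

*where $a_k=a(Q_k^2,0)$, and $a=a(Q_1^2,Q_2^2)$ for $Q_1^2\ge Q_2^2$.*

For $f^{(1)}$, normalize $d\nu\,F(0)\tilde F(0)$ to unity and put $X_1=F(Q_1^2)/F(0)$, $X_2=\tilde F(Q_2^2)/\tilde F(0)$. Then

$$
f^{(1)}=\frac{\langle X_1\rangle\langle X_2\rangle}{\langle X_1X_2\rangle},\qquad a_k\le X_k\le1 .
$$

The same form holds for $1/f^{(2)}$, with reference point $(Q_2^2,Q_2^2)$ and $a_1=a_2=a$. What remains is an elementary inequality of Grüss–Kantorovich type (cf. [17]). We claim no novelty for it, but give the proof.

Put $U_k=(1-X_k)/(1-a_k)\in[0,1]$, $w_k=\langle U_k\rangle$ and $\bar w_k=1-w_k$. From $\max(0,w_1+w_2-1)\le\langle U_1U_2\rangle\le\min(w_1,w_2)$ we get

$$
-\min(w_1w_2,\bar w_1\bar w_2)\le\frac{\langle X_1X_2\rangle-\langle X_1\rangle\langle X_2\rangle}{(1-a_1)(1-a_2)}\le\min(w_1\bar w_2,\bar w_1w_2).
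$$

Moreover,

$$
\langle X_1\rangle\langle X_2\rangle=\bar w_1\bar w_2+a_1a_2w_1w_2+a_1w_1\bar w_2+a_2\bar w_1w_2 .
$$

The arithmetic-geometric mean inequality on the first two terms shows that this is at least $(\sqrt{a_1}+\sqrt{a_2})^2\min(w_1\bar w_2,\bar w_1w_2)$. On the last two terms it gives at least $(1+\sqrt{a_1a_2})^2\min(w_1w_2,\bar w_1\bar w_2)$. Dividing, we obtain $1/B\le\langle X_1X_2\rangle/\langle X_1\rangle\langle X_2\rangle\le B$, and hence Eq. (12).

The value $f^{(1)}=1/B$ results from $(X_1,X_2)=(1,1)$ and $(a_1,a_2)$ with weights in the ratio $\sqrt{a_1a_2}:1$. The value $f^{(1)}=B$ results from $(a_1,1)$ and $(1,a_2)$ with weights in the ratio $\sqrt{a_2}:\sqrt{a_1}$. These configurations are built from the limiting components found after Eq. (11). Taking the symmetry $\sigma_{ij}=\sigma_{ji}$ into account, we conclude:

- Both bounds on $f^{(2)}$ are optimal at all virtualities, and both bounds on $f^{(1)}$ are optimal for $Q_1^2=Q_2^2$.
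- The lower bound on $f^{(1)}$ is optimal whenever the same $c$ gives $a_1$ and $a_2$. This is always so in a pure dipole model.
- In that case equal weights give $f^{(1)}=1+(1-a_1)(1-a_2)/[2(a_1+a_2)]$. The upper bound on $f^{(1)}-1$ is thus optimal within a factor of two, and asymptotically optimal at small virtualities.

Factorization can therefore fail only at second order in the virtualities. When $\phi_d$ is the steeper function, $B-1\simeq\frac9{16}Q_1^2Q_2^2/\mu^4$.

The proof also applies if $X_k$ is averaged over a photon flux, as in an untagged measurement. Then $a_k$ becomes the smaller of the two flux averages of $\phi_d$ and $\phi_V$. For a flux $dQ^2/Q^2$ with $q_{\min}\ll1$,

$$
1-\bar\phi_d\simeq\frac{\ln(1+q_{\max})+q_{\max}/[2(1+q_{\max})]}{\ln(q_{\max}/q_{\min})}.
$$

Take $10^{-7}<Q^2<8$ GeV$^2$, $m_0=0.2$ GeV and $\Lambda_E\ge1$ GeV. Then $\bar\phi_d=0.76<\bar\phi_V$ and $B=1.02$. Once the one-photon form factor is known, assuming factorization changes the extracted real-photon cross section by at most 2% in any model of the form (1) with property (II).

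### Extrapolation without factorization

Define

$$
\sigma^{[n]}=\sum_{k=1}^n(-1)^{k+1}\binom nk\,\sigma(kQ_1^2,kQ_2^2).
$$

*Every model with property (II) satisfies*

$$
0\le1-\frac{\sigma^{[n]}}{\sigma(0,0)}\le\delta_n\equiv\max_{c,c'}\sum_{k=0}^n(-1)^k\binom nk\phi_c(kQ_1^2)\,\phi_{c'}(kQ_2^2),\tag{13}
$$

*and $\delta_n$ decreases to zero as $n\to\infty$.*

Indeed, by Eqs. (9) and (10), $\sigma(Q_1^2,Q_2^2)/\sigma(0,0)$ is an average of $e^{-\tau_1Q_1^2-\tau_2Q_2^2}$. The middle expression in Eq. (13) is then the average of $(1-e^{-\tau_1Q_1^2-\tau_2Q_2^2})^n$. This function is non-negative and increases with each $\tau_k$. By Chebyshev's inequality in each variable, its average is largest for $h=1$, which gives $\delta_n$. Dominated convergence gives $\delta_n\to0$.

For $Q_1^2=Q_2^2$ the limiting components realize $\delta_n$, so this error bound is optimal too. In a pure dipole model at $Q_1^2=Q_2^2=0.1\mu^2$, one has $\delta_n=0.25,\ 0.08,\ 0.03$ for $n=1,2,3$. The price is that experimental errors are amplified by up to $2^n-1$.

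### Dependence on $x$ and the direct term

In Refs. [6,7] one has $R_0^2\propto x^\lambda$, and we assume $0\le\lambda\le1$. The dipole cross sections also carry a factor $(1-x)^5$. In the dipole-dipole term

$$
x=\frac{M_1^2+M_2^2+S}{W^2+S},\qquad S=Q_1^2+Q_2^2 .
$$

In the single-resolved terms $x=x_g=(M^2+Q^2)/(W^2+Q^2)$, where $Q^2$ belongs to the dipole's own photon.

Consider Eq. (7) first. Freeze the $\sigma_i$ at $x_g(W,Q_2^2)$. No $x$ in the two-photon process is smaller than this, so (I) still holds. Define $W_k\ge W$ by

$$
W_k^2+k^2=(W^2+Q_2^2)\,\frac{\mu^2+k^2}{\mu^2+Q_2^2}.
$$

Then $x_g(W_k,k^2)\le x_g(W,Q_2^2)$ for all $M\ge\mu$ and $k^2\ge Q_2^2$. Provided the meson-proton cross sections rise with energy, and apart from threshold factors in $\gamma^*p$, Eq. (7) holds with $\sigma_{\gamma^*p}(k^2)$ taken at energy $W_k$.

For factorization breaking we keep all factors. *For all parameter values,*

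$$
|\ln f^{(1)}|\le\ln B(\tilde a_1,\tilde a_2)+2\lambda(1+\lambda)\ln\Big[1+\frac{q_1q_2}{2(2+q_1+q_2)}\Big]+\frac{5Q_1^2Q_2^2}{W^4},\tag{14}
$$

*where $q_k=Q_k^2/\mu^2$ and $\tilde a_k=a_k(1+q_k/2)^{-2\lambda}(1+Q_k^2/W^2)^{-5}$.*

By Eq. (4), each dipole-dipole term of Eq. (9) now carries the factor $E(S)=H(\chi)(1-x)^5$, where

$$
e^\chi H=e^\chi-1-\chi+r\chi(2-\chi),\qquad e^\chi H'=2r+(1-4r)\chi+r\chi^2\ge0 .
$$

Terms with $M_1^2+M_2^2\ge W^2$ vanish identically. Put $\eta=\chi H'/H\ge0$. Then $\eta\le2$, because

$$
e^\chi(2H-\chi H')\ge(\tfrac13-r)\chi^3\ge0 .
$$

Also $\chi\eta\le4$. Indeed $e^\chi(4H-\chi^2H')$ is linear in $r$. At $r=0$ it exceeds $\chi^2(2-\chi/3+\chi^2/6)$, and at $r=\frac14$ it exceeds $\chi^3(2/3-\chi/12+\chi^2/30)$. Both are positive.

The form of $H'$ gives $-\chi\le\chi H''/H'\le2$. Hence $\dot\eta\equiv\chi\,d\eta/d\chi=\eta(1-\eta+\chi H''/H')$ satisfies

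$$
\eta(1-\eta)-4\le\dot\eta\le\eta(3-\eta).
$$

Let $L(S)=\ln x$. It obeys $0\le L'\le(2\mu^2+S)^{-1}$ and $L'^2\le-L''\le(2\mu^2+S)^{-2}$. The derivatives of $\ln H$ with respect to $S$ are $-\lambda\eta L'$ and $-\lambda\eta L''+\lambda^2\dot\eta L'^2$. The second lies between $-4\lambda^2$ and $2\lambda(1+\lambda)$, in units of $(2\mu^2+S)^{-2}$. Including $1-x\propto1/(W^2+S)$, we find

$$
0\le-(\ln E)'\le\frac{2\lambda}{2\mu^2+S}+\frac5{W^2+S},\qquad
|(\ln E)''|\le\frac{2\lambda(1+\lambda)}{(2\mu^2+S)^2}+\frac5{W^4}.\tag{15}
$$

Absorb $E(Q_k^2)/E(0)$ into $X_k$. The first inequality gives $\tilde a_k\le X_k\le1$. We then have $f^{(1)}=\langle X_1\rangle\langle X_2\rangle/\langle X_1X_2\,C\rangle$, with

$$
\ln C=\int_0^{Q_1^2}\!dk_1^2\int_0^{Q_2^2}\!dk_2^2\;(\ln E)''(k_1^2+k_2^2).
$$

The second inequality bounds $|\ln C|$ by the last two terms of Eq. (14).

For the resolved terms $C=1$. There the $x$ dependence multiplies a dipole form factor by a number between $(1+q)^{-\lambda}(1+Q^2/W^2)^{-5}$ and 1. Since $1+q\le(1+q/2)^2$, again $\tilde a_k\le X_k\le1$. The inequality used for Eq. (12) now proves Eq. (14).

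Starting from the point $(Q_2^2,Q_2^2)$, the same steps bound $|\ln f^{(2)}|$. On the right of Eq. (14) one replaces $a_k$ by $a$, $Q_k^2$ by $Q_1^2-Q_2^2$, and $q_k$ by $(Q_1^2-Q_2^2)/(\mu^2+Q_2^2)$.

Finally, suppose the direct term is at most a fraction $\delta$ of the other terms at the four points involved. Including it changes $\ln f^{(1,2)}$ by at most $2\ln(1+\delta)$.

## 4. Conclusions

In multi-component models the $\gamma^*\gamma^*$ cross section is bounded by the $\gamma^*p$ cross section, the hadronic content of the photon and one constant $\kappa$. A model that exceeds this bound, evaluated with the measured $R$, must overcount hadronic states or require a larger $\kappa$.

The factorization-breaking functions were previously known only numerically, for particular parameters. They obey closed-form bounds for all parameters of the hybrid model, and we have found the exact range of $f^{(2)}$ in the class defined by property (II). In that class factorization is not needed to reach real photons, since Eq. (13) gives a convergent extrapolation with a guaranteed error.

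We have made no new fit and do not claim a better $\chi^2$. The results concern transverse photons in models with property (I) or (II), and are not theorems of QCD. The bounds (12) and (14) become wide when $Q^2\gg\mu^2$, and we do not claim that Eq. (14) is optimal.
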